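\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Dimension and degree of the map to $\mathcal{M}_g$ for all strata of $k$-differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\geq 1$ and every connected component $Z$ of a stratum $\HH^k_g(\mu)$, we determine the dimension of the image of $Z$ in $\M_g$. When $Z$ is non-hyperelliptic and $\dim Z<3g-3$, we show that, with explicit exceptions, $Z$ is birational to its image up to relabelling the markings, and the image determines $k$ and $\mu$. We also compute the generic value of $h^0$ for every divisor supported on the zeros and poles.
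\end{abstract}

\section*{Introduction}

Fix $g\geq 2$, $k\geq 1$ and a partition $\mu=(m_1,\ldots,m_n)$ of $k(2g-2)$ into non-zero integers. The stratum $\HH_g^k(\mu)\subseteq\M_{g,n}$ consists of the complex pointed curves $[C,p_1,\ldots,p_n]$ carrying a $k$-differential $\varphi$ with divisor $\sum m_ip_i$. For a connected component $Z$, let $W_Z$ be the closure of the image of the forgetful map $\pi_Z\colon Z\to\M_g$.

The dimension of $W_Z$ was found by Gendron \cite{Gen} for holomorphic abelian differentials. Bud \cite{Bud20} found it for meromorphic abelian differentials and for quadratic differentials with at most simple poles. Irreducible strata with $n\geq g\geq 3$ were treated by Barros \cite{Bar}. We solve the problem for all $k$ and $\mu$, and then determine how much of $\varphi$ can be recovered from $C$.

A component whose differentials are $d$-th powers is also a component of $\HH_g^{k/d}(\mu/d)$. So we assume throughout, with no loss, that $Z$ is \emph{primitive}, that is, $\varphi$ is not a proper power. Put $\varepsilon=1$ if $k=1$ and all $m_i$ are positive, and $\varepsilon=0$ otherwise. By \cite{BCGGM} and \cite{Sch}, $Z$ is smooth and
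\[ \dim Z=2g-3+n+\varepsilon. \]
We call $Z$ \emph{hyperelliptic} if its curves are hyperelliptic and $\dv\varphi$ is invariant under the involution. In that case the branch points can be moved freely, and $W_Z$ is the hyperelliptic locus.

\begin{trm}\label{T1}
Let $Z$ be a non-hyperelliptic component of $\HH^k_g(\mu)$. Then
\[ \dim W_Z=\min\{\dim Z,\,3g-3\}, \]
unless $h^0(C,p_1+\cdots+p_n)\geq 2$ on $Z$ and the stratum is one of
\[ \HH^1_g(2,\ldots,2),\qquad \HH^2_4(3,3,3,3),\qquad \HH^3_3(4,4,4). \]
In these three cases $\dim Z=3g-3$ and $W_Z$ is a divisor.
\end{trm}

The first two exceptions are known, see \cite{Tei} and \cite{Bud20}. Thus allowing all $k$ and poles of all orders produces just one more, whose image is the divisor of plane quartics with a hyperflex.

The exceptions have a common shape. We call a non-hyperelliptic component \emph{special} if
\[ \dv\varphi=(k+1)B-Y\qquad\text{and}\qquad h^0(C,B)\geq 2 \]
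on it, where $B$ and $Y$ are disjoint effective divisors as in one of the following rows.
\[
\begin{array}{c|c|c|c}
k & g & \deg B & \deg Y\\ \hline
1 & \geq 4 & g-1 & 0\\
1 & \geq 3 & g & 2\\
2 & 3 & 3 & 1\\
2 & 4 & 4 & 0\\
3 & 3 & 3 & 0
\end{array}
\]
All rows occur. The first two give components singled out by parity in \cite{KZ} and \cite{Boi}. The next two give the irregular components of \cite{Lan} and \cite{CM}. The last gives the sporadic cubic components discovered by Apisa and Aygun \cite{AA}.

To compare different strata, we call a $\QQ$-divisor $D$ on $C$ \emph{$\QQ$-canonical} if $kD$ is integral and $kD\sim kK_C$ for some $k\geq1$. The least such $k$ is the \emph{order} of $D$. Such a divisor determines a primitive component, up to the labelling of the points. We write points of $Z$ as $(C,D)$ with $D=\frac1k\sum m_ip_i$. A point is \emph{generic} if it lies on no proper subvariety defined over $\overline\QQ$.

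\begin{trm}\label{T2}
Let $Z$ be non-hyperelliptic with $\dim Z<3g-3$, and let $(C,D)\in Z$ be generic. Let $\DD(C)$ be the set of all $\QQ$-canonical divisors on $C$, of any order and any type, whose component has dimension at most $\dim Z$. Then $\DD(C)=\{D\}$, with exactly the following exceptions.
\begin{enumerate}
\item[i)] $k\geq2$ and $\mu=(2k,\ldots,2k)$. Then $\DD(C)=\{2T,2T'\}$ with $T+T'\sim K_C$.
\item[ii)] $Z$ is special in $\HH^1_g(4,2,\ldots,2)$. Then $\DD(C)$ consists of $4g-4$ divisors of this type.
\item[iii)] $Z$ lies in $\HH_4^1(3,3)$ or is special in $\HH^2_4(6,3,3)$. Then $\DD(C)$ consists of one divisor of the first type and $12$ of the second.
\item[iv)] $Z$ lies in $\HH_3^1(4)$ or is special in $\HH^3_3(8,4)$. Then $\DD(C)$ consists of one divisor of the first type and $8$ of the second.
\end{enumerate}
In particular, outside case i) and the special components in ii)--iv), the quotient of $Z$ by the permutations of the markings preserving $\mu$ and $Z$ is birational to $W_Z$.
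\end{trm}

That the two components in iii) have the same image was observed in \cite{Bud20}. As in that paper, we reduce Theorem \ref{T1} to computing $h^0(C,\sum p_i)$. Our method allows arbitrary coefficients.

\begin{trm}\label{T3}
Let $Z$ be non-hyperelliptic, let $(C,D)\in Z$ be generic, and let $A=\sum a_ip_i$ with $a_i\in\mathbb Z$. Put $\delta_0=1$ if $A\geq0$, put $\delta_1=1$ if $k=1$ and $A\leq D$, and let these numbers be $0$ otherwise. Then
\[ h^0(C,A)=\max\{\delta_0,\ \deg A-g+1+\delta_1\}, \]
except in the following cases, where $h^0(C,A)$ is larger by one:
\begin{enumerate}
\item[i)] $Z$ is special and $B-Y\leq A\leq B$;
\item[ii)] $k=1$, $D=2A$, some $a_i$ is negative, and $A$ is an odd theta characteristic.
\end{enumerate}
\end{trm}

For $\HH^1_g(2g-2)$ this is Bullock's description of the gaps at a general subcanonical point \cite{Bul}. For $k=1,2$, various cases with $A$ reduced and effective are in \cite{Bud20}, and pointed Brill--Noether results are in \cite{Bud24}. We also treat the maps that forget only some of the markings, in Corollary \ref{partial} and Proposition \ref{partialdeg}.

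The proofs in \cite{Bud20} use degeneration and the classification of components. Ours use neither. We show that an unexpected rational function on a generic curve of $Z$ satisfies a differential equation, which produces a second function. The two functions define a plane curve with too few moduli to be birational to $C$. This last step is a variant of the dimension bound for Severi varieties due to Arbarello--Cornalba \cite{AC} and Zariski \cite{Zar}, see also \cite[Section 2]{CH}. Apart from one explicit case, it forces $D$ to be built from the fibres of a pencil, and such divisors can be listed.

\section{General approach}

Let $(C,D)$ be a generic point of $Z$, and write $K=K_C$ and $W=W_Z$. Points of $\supp D$ are called \emph{marked}. We identify finite subsets of $C$ with reduced divisors.

Any finite collection of functions, differentials and covers on $C$ is defined over a finitely generated extension of $\overline\QQ$. It is therefore the fibre, at a generic point $s$, of a family of such data over a smooth irreducible variety $P$ defined over $\overline\QQ$. Every algebraic identity among the data holds on all of $P$. The map $P\to Z$ is dominant, and hence submersive at $s$. We may assume that all zeros and poles form disjoint sections with constant multiplicities. A \emph{good lift} of $v\in T_sP$ is a local holomorphic lift $\tilde v$ to the total space that is tangent to these sections.

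Genericity will also be used in a second way: if $[C]$ lies on a $d$-dimensional subvariety of $\M_g$ defined over $\overline\QQ$, then $\dim W\leq d$.

Let $\theta$ be a local $k$-th root of $\varphi$. For $\omega\in H^0(K)$ put
\[ \nabla\omega=\theta\cdot d(\omega/\theta)\in H^0\Big(2K+\sum p_i\Big). \]
This does not depend on the root or on the scale of $\varphi$. It is holomorphic at $p_i$ if and only if $\omega(p_i)=0$. The kernel of $\nabla$ has dimension $\varepsilon$.

The first part of the next lemma is the description of the tangent space from \cite{BCGGM}, in the dual form used in \cite{Bud20}.

\begin{lm}\label{conormal}
a) The conormal space of $Z$ in $\M_{g,n}$ is $\nabla H^0(K)$.

b) Let $G$ be a non-constant rational function on $C$, and let $S$ be the set of its unmarked zeros and poles. For every $\omega\in H^0(K-S)$ there is $\omega_1\in H^0(K)$ with
\begin{equation}\label{eq}
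\omega\,\frac{dG}{G}=\nabla\omega_1 .
\end{equation}
\end{lm}

\begin{proof}
Spread out $\varphi$ and $G$ over $P$. Given $v\in T_sP$, choose good lifts $\tilde v_a$ on an open cover of $C$. The vector fields $w_{ab}=\tilde v_a-\tilde v_b$ represent the Kodaira--Spencer class of $v$. Its pairing with a quadratic differential $q$ is the class of the cocycle $q(w_{ab})$ in $H^1(K)$.

The Lie derivatives give holomorphic functions $h_a=L_{\tilde v_a}\varphi/(k\varphi)$, with $h_a-h_b=d(\theta(w_{ab}))/\theta$. Hence
\[ (\nabla\omega)(w_{ab})=d\big(\omega(w_{ab})\big)-(h_a-h_b)\,\omega . \]
Both terms vanish in $H^1(K)$, the first because $d\colon H^1(\mathcal O_C)\to H^1(K)$ is zero. So $\nabla H^0(K)$ is conormal to $Z$. Its dimension $g-\varepsilon$ is the codimension of $Z$, which proves a).

In b), the quadratic differential $\omega\,dG/G$ has at most simple poles, all at marked points. Its value on $w_{ab}$ is the coboundary of the holomorphic cochain $\omega\,\tilde v_a(G)/G$. So it is conormal to $Z$, and a) applies.
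\end{proof}

For $I\subseteq\{1,\ldots,n\}$, put $p_I=\sum_{i\in I}p_i$ and let $\pi_I\colon Z\to\M_{g,n-|I|}$ forget these points. The formula for the fibres in the next statement is \cite[Corollary 5]{Bud20}.

\begin{cor}\label{dim}
The image of $\pi_I$ has codimension $h^0(K-p_I)-\varepsilon$, and the generic fibre has dimension $h^0(p_I)-1$. In particular $\dim W\geq 2g-2$. If equality holds and $Z$ is non-hyperelliptic, then $n=1$.
\end{cor}

\begin{proof}
By Lemma \ref{conormal}, the conormal space of the image is $\nabla H^0(K-p_I)$. This gives the codimension, and Riemann--Roch gives the dimension of the fibre. The bound follows from $h^0(K-\sum p_i)\leq g-1$.

Suppose equality holds and $n\geq 2$. Then any two marked points form a $g^1_2$, so $n=2$ and the fibres of $\pi_Z$ are curves. Along a fibre the class of $(m_1-m_2)p_1$ is constant while $p_1$ moves. Hence $m_1=m_2$ and $Z$ is hyperelliptic.
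\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
Let $G$, $\omega\neq0$ and $\omega_1$ be as in \eqref{eq}. Then $G$, $\omega_1/\omega$ and $\omega^k/\varphi$ generate a proper subfield of $\CC(C)$.
\end{prop}

\begin{proof}
Put $H=\omega_1^k/\varphi$. Equation \eqref{eq} reads
\begin{equation}\label{eq2}
\frac{\omega_1}{k}\,\frac{dH}{H}=\omega\,\frac{dG}{G}.
\end{equation}
So $\omega_1/\omega$ lies in $\CC(G,H)$, and then so does $\omega^k/\varphi$. Assume for a contradiction that $\CC(G,H)=\CC(C)$.

Spread out all the data over $P$. Then replace $P$ by $P\times\CC^*$, where the second factor rescales $\varphi$ and leaves $G,\omega,\omega_1$ unchanged. At a generic point $s$, define for $v\in T_sP$
\[ \Psi(v)=\frac{\omega_1}{k}\,\frac{\tilde v(H)}{H}-\omega\,\frac{\tilde v(G)}{G}, \]
where $\tilde v$ is any local lift of $v$. By \eqref{eq2} this is independent of the lift. Using good lifts we see that it is holomorphic everywhere. We obtain a linear map $\Psi\colon T_sP\to H^0(K)$.

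Let $\kappa\colon T_sP\to H^1(T_C)$ be the Kodaira--Spencer map, whose rank is $\dim W$. We claim that $\ker\Psi\subseteq\ker\kappa$. Let $\Phi_s(x,y)$ be the irreducible polynomial relating $G$ and $H$. After shrinking $P$, it has constant degree and regular coefficients, one of which is identically $1$.

Suppose $\Psi(v)=0$. Near a general point of $C$ we can choose the lift so that $\tilde v(G)=0$, and then $\tilde v(H)=0$ as well. Differentiating $\Phi(G,H)=0$ gives $(\partial_v\Phi)(G,H)=0$. So $\partial_v\Phi$ is a scalar multiple of $\Phi_s$, and it is zero by the normalization. The map $s\mapsto\Phi_s$ has constant rank near a generic point, so $v$ is tangent to one of its fibres. Along that fibre the curve $C$ is the normalization of a fixed plane curve. Hence $\kappa(v)=0$, as claimed.

The direction that rescales $\varphi$ also lies in $\ker\kappa$, while $\Psi$ sends it to a non-zero multiple of $\omega_1$. Therefore
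\[ \dim W=\operatorname{rank}\kappa\leq\operatorname{rank}\Psi-1\leq g-1. \]
This contradicts Corollary \ref{dim}.
\end{proof}

\section{Strata composed with a pencil}

From now on $Z$ is non-hyperelliptic, and $(C,D)$ is still generic. Fibres of a map are regarded as divisors, with their multiplicities.

\begin{defi}
A \emph{presentation} of $D$ is an expression $D=E+\rho^*\Delta$, where $\Delta$ is a $\QQ$-divisor on $\PP^1$ and
\begin{itemize}
\item $\rho\colon C\to\PP^1$ has degree $e\geq2$, and $\CC(\rho)$ is a maximal proper subfield of $\CC(C)$;
\item $E$ is an effective integral divisor, and $E\not\geq\rho^*t$ for all $t\in\PP^1$;
\item $K\sim E+(\ell-1)\rho^*t$ for an integer $\ell\geq2$.
\end{itemize}
We write $\Lambda\subseteq H^0(K)$ for the $\ell$-dimensional space of differentials whose divisor is $E$ plus a sum of fibres.
\end{defi}

Since $E$ contains no fibre, $\Lambda=H^0(K)\cap\CC(\rho)\eta$ for every non-zero $\eta\in\Lambda$.

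\begin{prop}\label{alt}
Let $G$ and $S$ be as in Lemma \ref{conormal}, and suppose that $U=H^0(K-S)$ is non-zero. Then at least one of the following holds.
\begin{enumerate}
\item[a)] $U=\CC\omega$, and $\dv\omega=D+c\dv G$ for some $c\in\QQ\setminus\{0\}$.
\item[b)] $D$ has a presentation with $G\in\CC(\rho)$ and $U\subseteq\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many maximal proper subfields $\FF\subset\CC(C)$ contain $\CC(G)$. For each of them, the condition $\omega^k/\varphi\in\FF$ is Zariski closed on $U$. By Proposition \ref{key} these closed sets cover $U$, so one field $\FF$ works for all $\omega\in U$.

Fix a non-zero $\omega\in U$ and put $\Lambda=H^0(K)\cap\FF\omega$. For $\omega'\in U$ we have $(1+\lambda\omega'/\omega)^k\in\FF$ for all $\lambda\in\CC$, so $\omega'/\omega\in\FF$. Thus $U\subseteq\Lambda$. If $\dim U=1$, we choose $\FF$ to contain the field of Proposition \ref{key}, so that also $\omega_1\in\Lambda$.

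If $\dim\Lambda=1$, then $\omega=c\,\omega_1$ with $c\neq0$. Equation \eqref{eq} becomes $d\log(\omega/\theta)=c\,d\log G$, and taking residues gives a).

Suppose $\dim\Lambda\geq2$, and let $\rho\colon C\to C_0$ be the cover defined by $\FF$. Write $\dv\omega=E+\rho^*M$, with $E$ effective and containing no fibre. Then $\Lambda=\omega\cdot\rho^*H^0(M)$, so $\deg M>0$. Since $\omega^k/\varphi\in\FF$, we have $D=E+\rho^*\Delta$ with $\deg\Delta=\deg M$. To obtain b) it remains to show that $C_0$ is rational.

Assume that $C_0$ has genus $g_0\geq1$. Then $\rho$ has $b\leq 2g-2-4(g_0-1)$ branch points, so
\[ \dim W\leq 3g_0-3+b\leq 2g-2 . \]
By Corollary \ref{dim} we get $n=1$, $g_0=1$ and $b=2g-2$. In particular all ramification is simple. A fibre over a point where $\Delta$ is positive consists of marked points, so $p_1$ is a ramification point.

Let $t_1=\rho(p_1),t_2,\ldots,t_b$ be the branch points. Pushing forward $k(2g-2)p_1\sim kK$ gives $k\sum_i(t_i-t_1)\sim0$ on $C_0$. This is a non-trivial condition on the branch points, so $\dim W\leq2g-3$, a contradiction.
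\end{proof}

We now list the presentations.

\begin{prop}\label{list}
In a presentation of $D$ we have $e\geq3$, and exactly one fibre $B$ of $\rho$ consists of marked points. One of the following holds.
\begin{enumerate}
\item[(H)] $\ell=2$ and $D=E+B$.
\item[(T)] $\ell=3$, $E=0$ and $D=2B$.
\item[(S)] $\ell=2$, $e=g$, and $E$ is reduced of degree $g-2$. There is a fibre $kE+Y\neq B$, with $Y$ disjoint from $E$, and $kD=(k+1)B-Y$.
\end{enumerate}
We have $\varepsilon=1$ in cases (H) and (T), and $\varepsilon=0$ in case (S). In cases (T) and (S), $h^0(B)=2$ and $Z$ is special.
\end{prop}

\begin{proof}
If $e=2$, every effective canonical divisor is a sum of fibres. Then $E=0$ and $Z$ is hyperelliptic. So $e\geq3$. The canonical map has degree at most $2$, so it does not factor through $\rho$, and $\ell<g$.

Let $S_t$ be the set of unmarked points over $t\in\PP^1$. We claim that
\begin{equation}\label{two}
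H^0(K-S_t-S_{t'})\subseteq\Lambda\qquad\text{for all }t\neq t'.
\end{equation}
Take $\omega\neq0$ in the left-hand side, and apply Proposition \ref{key} to a function $G$ with divisor $\rho^*t-\rho^*t'$. As $\CC(G)=\CC(\rho)$ is maximal, we get $\omega^k/\varphi\in\CC(\rho)$. For non-zero $\eta\in\Lambda$, the $\QQ$-divisor $\dv\eta-D$ is a pullback from $\PP^1$. Hence some power of $\omega/\eta$ lies in $\CC(\rho)$.

If $\omega/\eta$ itself did not lie in $\CC(\rho)$, maximality would make $\rho$ a cyclic cover of prime degree $e\geq3$. It would have $2+2g/(e-1)\leq g+2$ branch points, giving $\dim W\leq g-1$. This contradicts Corollary \ref{dim} and proves \eqref{two}.

Since $\ell<g$, at most one $S_t$ is empty. On the other hand $\deg\Delta=\ell-1>0$, and $S_t$ is empty wherever $\Delta$ is positive. So $\Delta$ is positive at exactly one point. We call it $\infty$ and put $B=\rho^*\infty$. Then \eqref{two} gives $H^0(K-S_t)\subseteq\Lambda$ for all $t\neq\infty$. Taking $t$ general we find
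\begin{equation}\label{hB}
h^0(K-B)=\ell-1,\qquad h^0(B)=\ell+e-g .
\end{equation}
We also record that
\begin{equation}\label{deg}
\deg E+(\ell-1)e=2g-2 .
\end{equation}

\textbf{Case 1:} $\Delta=(\ell-1)\infty$. Then $D$ is an effective canonical divisor, so $\varepsilon=1$. From $h^0(B)\geq2$ we get $g\leq\ell+e-2$. Substituting in \eqref{deg} gives
\[ \deg E+(\ell-3)(e-2)\leq0 . \]
So either $\ell=2$, which is (H), or $\ell=3$ and $E=0$, which is (T). In the latter case $e=g-1\geq 3$ and $h^0(B)=2$.

\textbf{Case 2:} $\Delta$ has a negative coefficient $-c$, say at $0$. A point $x$ over $0$, of ramification index $e_x$, is unmarked exactly when its multiplicity in $E$ is $ce_x$. So $S_0\subseteq\supp E$. Moreover $|S_0|\geq g-\ell$, because $H^0(K-S_0)\subseteq\Lambda$.

We claim that $|S_0|\leq e-2$. Otherwise, as $e\geq3$, the set $S_0$ contains an unramified point. Then $c$ is a positive integer, and $E\geq\rho^*0$ at the points of $S_0$. Since $E$ contains no fibre, we must have $\rho^*0=S_0+y$ with $y\notin\supp E$. The canonical divisor $E+\ell B-\rho^*0$ then has a single pole, which is simple. This contradicts the residue theorem and proves the claim.

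Therefore
\[ 2(g-\ell)\leq2|S_0|\leq(e-2)+\deg E . \]
By \eqref{deg}, the outer inequality says $(\ell-2)(e-2)\leq0$. So $\ell=2$ and equality holds throughout: $e=g$, and $E=S_0$ is reduced of degree $g-2$. By \eqref{hB}, $h^0(B)=2$ and $h^0(E)=1$.

Another negative coefficient, at $t\neq0$, would give $\emptyset\neq S_t\subseteq\supp E$, which is impossible. So $\Delta=(1+c)\infty-c\cdot0$. All points of $E$ have ramification index $j=1/c$. Thus $\rho^*0=jE+Y$ with $Y$ disjoint from $E$, and
\[ jD=(j+1)B-Y\sim jK,\qquad \deg Y=g-j(g-2). \]
Hence $j=1$, or $(j,g)$ is one of $(2,3)$, $(2,4)$, $(3,3)$.

It remains to see that $k=j$. The order $k$ divides $j$. If $j>1$ and $k=1$, then $D$ is integral, so $Y=0$ and $B/j$ is an effective integral divisor in $|K-B|=\{E\}$. This contradicts $B\neq\rho^*0$. So $k=j$, and we are in one of the last four rows of the table. In each of them $\varepsilon=0$.
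\end{proof}

\begin{cor}\label{nonhyp}
If $g\geq3$, then $C$ is not hyperelliptic.
\end{cor}

\begin{proof}
Suppose it is, and let $w$ be a Weierstrass point. Take $G$ with divisor $kD-k(2g-2)w$. It is non-constant because $Z$ is non-hyperelliptic. Here $S\subseteq\{w\}$, so $\dim U\geq2$ and Proposition \ref{alt} gives a presentation. The function $\rho$ is a ratio of two holomorphic differentials, so it is invariant under the involution. By maximality $e=2$, contradicting Proposition \ref{list}.
\end{proof}

\section{The dimension of the image}

\textbf{Proof of Theorem \ref{T3}:} The constants lie in $H^0(A)$ exactly when $\delta_0=1$. A differential with divisor $D$ exists and lies in $H^0(K-A)$ exactly when $\delta_1=1$. So the stated maximum is a lower bound for $h^0(A)$.

Suppose that $h^0(A)$ is larger. Then there are a non-constant $f\in H^0(A)$ and a non-zero $\eta\in H^0(K-A)$ with $\dv\eta\neq D$. Both are holomorphic at the unmarked points. The differential $\omega=f\eta$ is holomorphic, and it vanishes on the set $S$ of unmarked zeros of $f$. We apply Proposition \ref{alt} with $G=f$.

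In case a) we have $|S|\geq g-1$ and $\dv\eta=D+(c-1)\dv f$, with $c\neq1$. At each $x\in S$ the order of $\eta$ is $(c-1)\ord_xf$, which is non-zero and therefore positive. So $\dv\omega\geq2S$. It follows that $\dv\omega=2S$ and $c=2$.

The effective divisors $\dv f+A$ and $\dv\eta-A$ both contain $S$ and add up to $2S$, so both equal $S$. Hence $D=2A\sim K$ and $h^0(A)=h^0(K-S)=1$. As $f$ is non-constant, some $a_i$ is negative. This is exception ii).

In case b), put $B=\rho^*\infty$, and in case (S) put $kE+Y=\rho^*0$. The poles of $f$ are marked, so $f$ is a polynomial in $\rho$. Let $\eta_0$ have divisor $E+(\ell-1)B$. Then $\omega=\eta_0R$ for a polynomial $R$ in $\rho$ of degree at most $\ell-1$, and $\eta=\eta_0R/f$.

Every finite fibre contains an unmarked point, and $\eta$ is holomorphic there. In cases (H) and (T), $\eta_0$ does not vanish at any unmarked point. In case (S), its unmarked zeros are the simple zeros along $E$. So $R/f$ has no finite pole, except possibly a simple pole at $0$ in case (S) with $k=1$. We use $-\dv f\leq A\leq\dv\eta$ at the marked points.
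\begin{itemize}
\item In cases (H) and (T), $\dv\eta_0=D$, so $R/f$ is non-constant. This forces (T), with $f$ and $R/f$ linear. Then $A=B$.
\item In case (S), if $R/f$ has no finite pole, then it is constant and $f$ is linear. Then $B-Y\leq A\leq B$.
\item In case (S) with $k=1$, suppose $R/f$ has a pole at $0$. As $\dv(\eta_0/\rho)=D$, the polynomial $\rho R/f$ is non-constant. So $f$ is a scalar multiple of $\rho$, and $R$ is linear with $R(0)\neq0$. Then $A=B-Y$.
\end{itemize}
All these fall under exception i).

Conversely, let $Z$ be special. For $A=B$ the maximum is $1<h^0(B)$, so the above argument applies. It gives a presentation of type (T) or (S), with $H^0(B)=\langle1,\rho\rangle$. If $B-Y\leq A\leq B$ and $A\neq B$, then $H^0(A)=\CC\rho$, while the maximum is $0$.

In exception ii) the maximum is $0$, and $h^0(A)>0$ by parity. The argument applies again, and both of its outcomes give $h^0(A)=1$. \hfill$\square$

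\begin{cor}\label{partial}
The generic fibre of $\pi_I$ has dimension $\max\{0,|I|-g+\varepsilon\}$, unless $Z$ is special and $p_I=B$. In that case it has dimension $1$.
\end{cor}

\begin{proof}
For $A=p_I$ we have $\delta_0=1$ and $\delta_1=\varepsilon$. Apply Theorem \ref{T3} and Corollary \ref{dim}.
\end{proof}

\textbf{Proof of Theorem \ref{T1}:} Take $I=\{1,\ldots,n\}$ in Corollary \ref{partial}, and note that $n-g+\varepsilon=\dim Z-(3g-3)$. The equality $p_I=B$ means that $Y=0$ and $B$ is reduced. This gives the three listed strata, and in each of them $\dim Z=3g-3$. \hfill$\square$

\section{The degree of the forgetful map}

Two $\QQ$-canonical divisors on a curve differ by a rational multiple of a principal divisor. We apply Proposition \ref{alt} to the corresponding function.

\medskip
\textbf{Proof of Theorem \ref{T2}:} By Theorem \ref{T1}, $\dim W=\dim Z$. Let $r\geq1$ be the codimension of $W$ in $\M_g$. Suppose that $D'\in\DD(C)$ differs from $D$. We use primes for the objects attached to $D'$.

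As $[C]$ is generic in $W$, we have $W\subseteq W_{Z'}$. By dimension, $W_{Z'}=W$ and $(C,D')$ is generic in $Z'$. The component $Z'$ is non-hyperelliptic: for $g\geq 3$ this follows from Corollary \ref{nonhyp}, and for $g=2$ from $W\neq\M_2$. So the situation is symmetric in $D$ and $D'$, and in comparing them we may assume $\varepsilon'\geq\varepsilon$.

Put $V'=H^0(K-\supp D')$. By Corollary \ref{dim},
\[ \dim V'=r+\varepsilon'\geq1 . \]
Let $G$ have divisor $kk'(D'-D)$, and put
\[ T=\supp D\setminus\supp D',\qquad T'=\supp D'\setminus\supp D . \]
Proposition \ref{alt} applies to $(C,D)$ and $G$, with $U=H^0(K-T')\supseteq V'$. If case a) holds, then $\varepsilon'=\varepsilon=0$, and we are free to exchange $D$ and $D'$. This leaves two cases.

\textbf{Case 1:} a) holds in both orders. Then $|T|,|T'|\geq g-1$, and $V'$ is spanned by a differential $\omega$ with
\[ \dv\omega=(1-\lambda)D+\lambda D' \]
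for some $\lambda\in\QQ$. We have $\lambda\neq0,1$, because $\varepsilon=\varepsilon'=0$. So $\omega$ vanishes on $T\cup T'$, and by degree $\dv\omega=T+T'$.

Since $\omega$ vanishes on all of $\supp D'$, the two supports are disjoint. Comparing degrees gives $\lambda=\frac12$, $D=2T$ and $D'=2T'$. Thus $Z$ is as in i).

\textbf{Case 2:} $D$ has a presentation with $G\in\CC(\rho)$ and $V'\subseteq\Lambda$. Then $D'$ has a presentation with the same $\rho$, $E$ and $\Lambda$. Proposition \ref{list} applies to both, and gives fibres $B$ and $B'$.
\begin{itemize}
\item Suppose $D'$ has type (T). Then so does $D$, so $D=2B$ and $D'=2B'$. Here $\dim V'=2$.
\item Suppose $D'$ has type (H). Then $\dim V'\geq2$, so $V'=\Lambda$ and $\supp B'\subseteq\supp E$. If $D$ had type (H), then $B'$ would be supported on $\supp D$, giving $B'=B$ and $D'=D$. So $D$ has type (S), with $Y=0$ and $B'=kE$.
\item Suppose $D'$ has type (S). Then so does $D$, as $\varepsilon\leq\varepsilon'$. Both have the same $k$ and $Y$, since these are read off from the fibre containing $E$. A non-zero element of $V'$ has divisor $E+B'$, so $\dim V'=1$. It also vanishes on $\supp Y$, so $Y=0$.
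\end{itemize}
In all three cases $r=1$ and
\begin{equation}\label{pencil}
D=\Big(1+\frac1j\Big)B,\qquad D'=\Big(1+\frac1j\Big)B',
\end{equation}
with $B$ and $B'$ in a complete base point free pencil. Either $j=1$ and the pencil is a theta characteristic, or $(j,g)\in\{(2,4),(3,3)\}$ and the pencil is $|jE|$ with $(j+1)E\sim K$.

Since $\dim Z=3g-4$, either $j\geq2$ and $B=jE$, or $B$ has one double point and is otherwise reduced. The same holds for $B'$. So both components are among those listed in ii), iii) or iv).

We have shown that $\DD(C)=\{D\}$ outside the listed cases. It remains to determine $\DD(C)$ in those cases.

In i), write $D=2T$. By Theorem \ref{T3}, $|K-T|$ consists of a single divisor $T'$. The divisor $2T'$ is $\QQ$-canonical of order $k$ and has at most $g-1$ points, so it lies in $\DD(C)$. It differs from $D$, because $2T\not\sim K$. By Case 1 there is no other element.

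In ii), iii) and iv), write $D=(1+\frac1j)B$ with $j=1,2,3$ respectively. Then $|B|$ is a pencil of the kind described after \eqref{pencil}. For special $Z$, this follows from the presentation found in the proof of Theorem \ref{T3}. For $\HH^1_4(3,3)$ and $\HH^1_3(4)$, it follows from the statement of that theorem, applied to $B$ and to $B-p_i$.

By Case 2, every element of $\DD(C)$ is $(1+\frac1j)B'$ for some $B'\in|B|$. Conversely, each such divisor is $\QQ$-canonical. Its component has dimension
\[ 2g-3+|\supp B'|+\varepsilon'\ \geq\ \dim W=3g-4, \]
and it belongs to $\DD(C)$ exactly when equality holds.

If $j=1$, then $\varepsilon'=1$ and $\deg B'=g-1$. If $j\geq2$, then $\deg B'=g$, and $\varepsilon'=1$ only when $B'/j\in|K-B|=\{E\}$. So, apart from $jE$ when $j\geq2$, each non-reduced member of $|B|$ has exactly one double point and is otherwise reduced. These members, together with $jE$ when $j\geq2$, give all of $\DD(C)$. By the Riemann--Hurwitz formula, the number of members other than $jE$ is
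\[ 4g-4\quad(j=1),\qquad 14-2=12\quad(j=2),\qquad 10-2=8\quad(j=3). \]

Finally, suppose $D$ is the only element of $\DD(C)$ of its type. Then the generic fibre of $\pi_Z$ consists of relabellings of a single point, which gives the last assertion. \hfill$\square$

\begin{rmk}
The classification of components turns these counts into degrees. By \cite[Theorem 1.1]{AA} and \cite{CM}, the primitive non-hyperelliptic components of the strata in Theorem \ref{T2} are distinguished by two invariants. One is the Arf invariant of the winding numbers modulo $2$, defined when $k$ is odd and all $m_i$ are even. The other, in the sporadic strata, is $h^0(B)$.

Two elements of $\DD(C)$ of the same type share these invariants. For the Arf invariant, this is because $\varphi/\varphi'$ is the square of a rational function. So $2$, $4g-4$, $12$ and $8$ are the degrees of $\pi_Z$, as a map of stacks and modulo relabelling. Likewise, iii) and iv) give the only pairs of distinct unlabelled non-hyperelliptic components of dimension less than $3g-3$ with the same image.
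\end{rmk}

\subsection{Keeping some of the markings}

The same argument applies when some markings are kept, and fewer exceptions survive.

\begin{prop}\label{partialdeg}
Let $Z$ be non-hyperelliptic, and let $I\subsetneq\{1,\ldots,n\}$ be such that $\pi_I$ is not dominant. Then $\pi_I$ is birational onto its image, modulo relabelling the forgotten points, unless $Z$ is special, $p_I=\supp B$ and $|I|\geq g-1$.
\end{prop}

\begin{proof}
By Corollary \ref{partial} we may assume that $\pi_I$ is generically finite. Let $D\neq D'$ come from the same generic fibre. Both are generic in $Z$, and they have the same non-zero coefficient at each retained point. We repeat the proof of Theorem \ref{T2} with $V'=H^0(K-p'_I)$. This space lies in $U$ and has dimension at least $1+\varepsilon$.

In Case 1 we get $(1-\lambda)D+\lambda D'=T+T'$, which is false at a retained point.

In Case 2, $D$ and $D'$ have the same type, and $B\neq B'$. Type (T) is impossible, since the supports would be disjoint. In type (H) we have $V'=\Lambda$, so the forgotten points of $D'$ lie in $E$. Then $B'$ is supported on $\supp D$, which is also impossible.

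In type (S), the retained points lie in $Y$. A non-zero element of $V'$ therefore has divisor $E+B'$, so no point of $Y$ is forgotten. Thus $p_I=\supp B$, and $\dim V'=1$ gives $|I|\geq g-1$.
\end{proof}

\end{document}
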